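\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A Blaschke-type theorem for random Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted shift with bounded i.i.d.\ weights $\{X_n\}_{n=1}^\infty$, normalized by $\bE(\ln X_1)=0$, is multiplication by $z$ on a random Hardy space over the unit disk, in which $\|z^n\|=w_n=X_1\cdots X_n$. Cheng, Fang and Zhu asked for a Blaschke-type description of the zero sets of this space. We show that, for every law of $X_1$, the numbers $r_1\le r_2\le\cdots$ are the moduli of an almost sure zero set if and only if
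$$\sum_j (1-r_j)\,\bP(w_1\le 1,\dots,w_j\le 1)<\infty .$$
For constant weights this is Blaschke's condition. When $\ln X_1$ has finite positive variance it reads $\sum_j(1-r_j)/\sqrt j<\infty$.

We prove that Jensen's formula holds exactly in the mean, so that every Blaschke sequence is almost surely a zero set (Section \ref{S:Jensen}). Divergence of the series forces uniqueness for every choice of arguments (Section \ref{S:unique}). Convergence gives a zero set for almost every choice, and for an explicit one (Section \ref{S:zero}). Zeros on a radius obey a much stronger restriction (Section \ref{S:ray}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cheng, Fang and Zhu \cite{CFZ} introduced the random weighted shift $Te_n=X_ne_{n+1}$, whose weights are bounded, nonnegative and i.i.d. Its function-theoretic model is multiplication by $z$ on the \emph{random Hardy space}
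$$H^2_\mu=\Big\{f=\sum_{n\ge0}a_nz^n:\ \|f\|^2=\sum_{n\ge 0}|a_n|^2w_n^2<\infty\Big\},$$
where $w_0=1$, $w_n=X_1\cdots X_n$, and $\mu$ is the law of $X_1$. If $\bE(\ln X_1)=0$, this is almost surely a space of analytic functions on the unit disk $\bD$. For $X_1=1$ it is $H^2(\bD)$, whose zero sets are described by $\sum(1-|z_j|)<\infty$. The introduction of \cite{CFZ} poses the problem of finding a description of this type for $H^2_\mu$. In the present paper we find the condition that takes the place of Blaschke's, for every $\mu$.

Let $Z=\{z_j\}$ be a deterministic sequence in $\bD$, with points repeated according to multiplicity. Let $\cM_Z$ be the invariant subspace of functions in $H^2_\mu$ that vanish on $Z$. We call $Z$ a \emph{uniqueness set} if $\cM_Z=\{0\}$. We call it a \emph{zero set} if the common zeros of $\cM_Z$, with multiplicities, are exactly $Z$. Put
$$p_j=\bP(w_1\le1,\ w_2\le 1,\ \dots,\ w_j\le1).$$

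\begin{thm}\label{T:main}
Let $\bE(\ln X_1)=0$, and let $r_1\le r_2\le\cdots$ be numbers in $(0,1)$ tending to $1$.
\begin{enumerate}
\item[(i)] If $\sum_jp_j(1-r_j)=\infty$, then every sequence with $|z_j|=r_j$ is almost surely a uniqueness set for $H^2_\mu$.
\item[(ii)] If $\sum_jp_j(1-r_j)<\infty$, then $\{r_je^{i\theta_j}\}$ is almost surely a zero set for $H^2_\mu$ for almost every choice of independent, uniformly distributed arguments $\theta_j$. The same holds for $\theta_j=2\pi j\sqrt2$.
\end{enumerate}
\end{thm}

No regularity of $\{r_j\}$ and no further moment condition is assumed. For the usual laws the series is explicit.

\begin{cor}\label{C:main}
If $0<\bE(\ln X_1)^2<\infty$, then the series in Theorem \ref{T:main} converges if and only if
$$\sum_j\frac{1-r_j}{\sqrt j}<\infty.$$
If $\bP(\ln X_1<-x)\asymp x^{-\alpha}$ as $x\to\infty$, with $1<\alpha<2$, then $\sqrt j$ is to be replaced by $j^{1/\alpha}$.
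\end{cor}

We now describe the contents in more detail. Section \ref{S:Jensen} proves the identity on which part (i) rests. If $K_Z$ is the reproducing kernel of $\cM_Z$, then
\begin{equation}\label{E:intro}
\bE\ln K_Z(0,0)=2\sum_j\ln|z_j|
\end{equation}
for every $\mu$ (Theorem \ref{T:Jensen}). The right side is the value of $\ln K_Z(0,0)$ in $H^2(\bD)$. It follows that \emph{every Blaschke sequence is almost surely a zero set, whatever its arguments}. The additional zero sets in Theorem \ref{T:main} are sequences for which $\ln K_Z(0,0)$ is finite but not integrable.

Section \ref{S:walk} collects estimates for the random walk $\ln w_n$, and Section \ref{S:unique} proves part (i). The usual argument, which combines Jensen's formula with the growth of the kernel, does not reach the threshold (Remark \ref{R:growth}). Instead we deduce from (\ref{E:intro}) variance and decorrelation estimates that are uniform in the arguments of the points.

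Section \ref{S:zero} proves part (ii). The required function is assembled from polynomials whose exponents lie in stretches where $w_n$ is small, and these stretches are chosen by stopping times.

Section \ref{S:ray} shows that the arguments in part (ii) cannot be arbitrary. In the finite variance case, the zeros on a given radius satisfy Blaschke's condition up to a logarithmic factor (Theorem \ref{T:ray}). Thus Theorem \ref{T:main} characterizes the moduli of zero sets, but we do not obtain a criterion for each individual configuration.

\textbf{Literature review.} The closest earlier results concern random arguments in a fixed space. LeBlanc \cite{LeBlanc} and Bomash \cite{Bomash} treated Bergman spaces. For Dirichlet-type spaces see Bogdan \cite{Bogdan} and Chalmoukis--Hartmann--Kellay--Wick \cite{CHKW}. For Fock spaces see Kononova \cite{Kon} and Hou--Yang \cite{HY}, and for $\ell^p_A$ see Abakumov--Chalendar--Poltoratski \cite{ACP}. Lyons--Zhai \cite{LZ} studied zeros of Gaussian functions as uniqueness sets. In these works the points are random and the space is not. We know of no earlier result on the zero sets of $H^2_\mu$.

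Several of our tools are borrowed. Extremal functions and Gram determinants were applied to zero sets by Shapiro--Shields \cite{SS}. Identities of Jensen type are familiar in Kalman filtering, see for instance \cite{FICJ}. The interpolation in Lemma \ref{L:resample} is a form of Chatterjee's covariance identity \cite{Chat}. Section \ref{S:walk} uses the classical devices of Wald, Lundberg and Lindley \cite{Feller}. Theorem \ref{T:ray} adapts the work on radial zeros in \cite{SS} and Hayman--Korenblum \cite{HK}.

\section{Notations and assumptions}

Throughout, $X_1,X_2,\dots$ are i.i.d., positive and bounded, with $\bE(\ln X_1)=0$. This covers all bounded laws for which there is a function space. Indeed, the radius of convergence of $H^2_\mu$ is $e^{\bE(\ln X_1)}$ \cite{CFZ}, and a dilation makes it $1$ unless it is $0$. The case $X_1=1$ is classical, so we assume that $X_1$ is non-degenerate. We write
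$$\eta_n=\ln X_n,\qquad S_n=\eta_1+\cdots+\eta_n=\ln w_n,\qquad b=\operatorname{ess\,sup}\eta_1>0,$$
and we let $\nu$ be the law of $\eta_1$. Almost surely $S_n/n\to0$. The constants $C$, and those implied by $\asymp$, depend only on $\mu$.

Multiplication by $z$ is bounded, so zeros at the origin play no role and we assume $z_j\neq0$. Infinite sequences are ordered by modulus and satisfy $|z_j|\to1$. We put
$$t_j=\ln\frac1{|z_j|},\qquad B(Z)=\sum_jt_j .$$
Then $t_j$ is nonincreasing and $t_j\sim1-|z_j|$.

Let $S$ be any real sequence with $S_0=0$ and $\liminf S_n/n\ge0$. Write $\|f\|_S^2=\sum|a_n|^2e^{2S_n}$, and define the \emph{cost} of $Z$ by
$$c_Z(S)=\ln\inf\{\|f\|_S:\ f(0)=1,\ f\text{ vanishes on }Z\}\in[0,\infty].$$
For the random walk $S$ we write $c_Z$, so that $c_Z=-\frac12\ln K_Z(0,0)$. The cost increases with $Z$. By weak compactness the infimum is attained when it is finite, and $c_Z$ is the limit of the costs of $\{z_1,\dots,z_N\}$. We shall use three more properties:
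\begin{align}
c_Z(S)&\le c_Z(S')+\sup_n(S_n-S_n'),\label{E:lip}\\
c_Z\big((S_n+\lambda n)_{n\ge0}\big)&=c_{e^{-\lambda}Z}(S)\qquad(\lambda\ge0),\label{E:tilt}\\
c_Z(0)&=B(Z).\label{E:hardy}
\end{align}
The first compares norms, the second follows from the substitution $z\mapsto e^\lambda z$, and the third is the extremal property of Blaschke products in $H^2(\bD)$.

\section{Jensen's formula in the mean}\label{S:Jensen}

In this section we show that (\ref{E:hardy}) survives randomization.

\begin{thm}\label{T:Jensen}
For every finite or infinite sequence $Z$ we have $\bE c_Z=B(Z)$. If $B(Z)<\infty$, then $Z$ is almost surely a zero set.
\end{thm}

Two lemmas are needed, and both will be used again.

\begin{lem}\label{L:cob}
If $U,U'$ are real random variables with the same law and $U-U'$ is integrable, then $\bE(U-U')=0$.
\end{lem}

\begin{proof}
Truncate both variables to $[-n,n]$. The difference of the truncations has mean zero and is dominated by $|U-U'|$. Let $n\to\infty$.
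\end{proof}

\begin{lem}\label{L:reduce}
Let $Z^{(n)}=\{z_j\}_{j>n}$.
\begin{enumerate}
\item[(i)] If $\bP(c_Z=\infty)>0$, then $Z$ is almost surely a uniqueness set.
\item[(ii)] If $c_{Z^{(n)}}\to0$ in probability along a subsequence, then $Z$ is almost surely a zero set.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Changing finitely many $X_n$ gives an equivalent norm. So $\{c_Z=\infty\}$ is a tail event, and it has probability one. Hence, almost surely, the cost of $Z$ is infinite for each shifted walk $(S_{n+m}-S_n)_{m\ge0}$. If $f\in\cM_Z$ had a zero of order exactly $n$ at the origin, a multiple of $f/z^n$ would contradict this.

(ii) By monotonicity, $c_{Z^{(n)}}\to0$ almost surely. The extremal functions $f_n$ satisfy $\|f_n-1\|^2=\|f_n\|^2-1\to0$, so $f_n\to1$ locally uniformly. The function $f_n\prod_{j\le n}(z-z_j)$ lies in $\cM_Z$. On any given compact subset of $\bD$ it has only the prescribed zeros, once $n$ is large.
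\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Jensen}]
First let $Z$ have $N$ points, and put $P=\prod_j(1-z/z_j)$. Testing with $P$ shows that $c_Z$ is a bounded random variable.

Identify $\bC[z]/(P)$ with $\bC^N$. Let $A$ be the matrix of multiplication by $z$, and let $v$ be the class of $1$. The eigenvalues of $A$ are the $z_j$, and $v$ is cyclic for $A$. A function $\sum a_nz^n$ vanishes on $Z$ if and only if $\sum a_nA^nv=0$. The matrices
$$G(S)=\sum_{n\ge0}e^{-2S_n}A^nvv^*A^{*n},\qquad G_1=G(S)-vv^*=e^{-2\eta_1}A\,G(S^+)A^*$$
are positive definite, where $S^+_n=S_{n+1}-S_1$.

The minimum of $\sum_{n\ge1}|a_n|^2e^{2S_n}$ subject to $\sum_{n\ge1}a_nA^nv=-v$ is $v^*G_1^{-1}v$. Therefore
$$e^{2c_Z}=1+v^*G_1^{-1}v=\frac{\det G(S)}{\det G_1}.$$
Since $|\det A|=e^{-B(Z)}$, this says
$$c_Z=B(Z)+N\eta_1+\tfrac12\ln\det G(S)-\tfrac12\ln\det G(S^+).$$
The walks $S$ and $S^+$ have the same law, and $c_Z$ and $\eta_1$ are integrable. Lemma \ref{L:cob} gives $\bE c_Z=B(Z)$.

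Monotone convergence extends the identity to infinite $Z$. If $B(Z)<\infty$, then $\bE c_{Z^{(n)}}\to0$ and Lemma \ref{L:reduce} (ii) applies.
\end{proof}

\begin{rmk}
This proof does not use independence. Theorem \ref{T:Jensen} holds for all bounded, stationary, ergodic weights with $\bE(\ln X_1)=0$.
\end{rmk}

\section{The random walk associated with $T$}\label{S:walk}

This section introduces the scales on which both halves of Theorem \ref{T:main} are proved. For $h\ge1$ put
$$s(h)=h\ln\bE e^{\eta_1/h},\qquad V(h)=\bE\min(\eta_1^2,h|\eta_1|).$$
The function $s(h)=\ln\|X_1\|_{1/h}$ is continuous and decreases strictly to $0$. The function $V$ is positive and nondecreasing. Since $e^x-1-x\asymp\min(x^2,|x|)$ for $x\le b$, we have $s(h)\asymp V(h)/h$.

Fix $k_0\ge1$ so large that for $k\ge k_0$ we may define $h_k\ge\max(1,2b)$ and $N_k$ by
$$s(h_k)=2^{-k},\qquad N_k=\lceil2^kh_k\rceil .$$
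Informally, the walk moves a distance $h_k$ in $N_k$ steps. All scale indices below are at least $k_0$. The integers $N_k$ increase strictly, and $2^kh_k\le N_k\le2^{k+1}h_k$. From $V(h_k)\asymp2^{-k}h_k$ and the monotonicity of $V$ we get
\begin{equation}\label{E:scales}
\frac{h_k}{h_l}\le C2^{k-l}\quad(k\le l),\qquad 2^k\le Ch_k,\qquad N_k\le Ch_k^2 .
\end{equation}
By the choice of $h_k$,
\begin{equation}\label{E:mart}
\exp\big((S_n-2^{-k}n)/h_k\big),\quad n\ge0,\quad\text{is a martingale.}
\end{equation}

\begin{lem}\label{L:series}
We have $p_1+\cdots+p_{N_k}\asymp2^k$. Moreover, $\sum_jp_jt_j<\infty$ if and only if $\sum_k2^kt_{N_k}<\infty$.
\end{lem}

\begin{proof}
Let $\tau=\min\{n:S_n>0\}$, so that $p_j=\bP(\tau>j)$. A non-degenerate centered walk oscillates, so $\tau<\infty$ almost surely, and $0<S_\tau\le b$. The martingale (\ref{E:mart}) is bounded up to time $\tau$. Optional stopping gives
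$$1-\bE e^{-\tau/(2^kh_k)}=\bE\big[(e^{S_\tau/h_k}-1)e^{-\tau/(2^kh_k)}\big]\sim\frac{\bE S_\tau}{h_k}\qquad(k\to\infty).$$
The left side is comparable to $\bE\min(\tau,N_k)/N_k$. This proves the first assertion.

For $q_j\ge0$ we have $\sum q_jt_j=\int_0^{t_1}(q_1+\cdots+q_{n(t)})\,dt$, where $n(t)=\#\{j:t_j>t\}$. So the convergence of $\sum q_jt_j$ depends only on the order of growth of the partial sums of $\{q_j\}$. Compare $\{p_j\}$ with the sequence that equals $2^k$ at $j=N_k$ and $0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Put $\alpha=2$ in the first case. In both cases $V(h)\asymp h^{2-\alpha}$, so $2^k\asymp h_k^{\alpha-1}$ and $N_k\asymp h_k^\alpha$. Hence $p_1+\cdots+p_n\asymp n^{1-1/\alpha}\asymp\sum_{j\le n}j^{-1/\alpha}$, and the comparison in the last proof applies.
\end{proof}

Next we estimate
$$\Psi_k=\sup_{n\ge0}\frac{S_n}{n+N_k},\qquad L_t=\sup_{n\ge0}(-S_n-tn)\quad(t>0).$$

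\begin{lem}\label{L:walk}
\begin{enumerate}
\item[(i)] $\bE\sup_n(S_n-2^{-k}n)\le h_k$ and $\bE\Psi_k\le2^{1-k}$.
\item[(ii)] With probability at least $1/2$, $S_n\ge-32\cdot2^{-k}(n+N_k)$ for all $n\ge0$.
\item[(iii)] $\bP(L_t\le x)\le C2^kt\,(1+x/h_k)$ for $0<t\le1$ and $x\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $M=\sup_n(S_n-2^{-k}n)$. The maximal inequality for (\ref{E:mart}) gives $\bP(M>x)\le e^{-x/h_k}$. Also $\Psi_k\le2^{-k}+M/N_k$.

(ii) Let $N=N_k$. Then $\bE|S_N|=2\,\bE\max(S_N,0)\le4N\,\bE\Psi_k\le8N2^{-k}$. Apply Doob's inequality to the martingale $(S_n)_{n\le N}$ and to the reversed martingale $(S_n/n)_{n\ge N}$. On each of these two ranges the asserted bound fails with probability at most $1/4$.

(iii) Let $L'$ be the variable $L_t$ computed from $S^+$. It is independent of $\eta_1$. Put $U=L'-\eta_1-t$ and $W=\max(-U,0)$. Then
$$L_t=\max(U,0)=U+W,\qquad 0\le W\le b+1.$$
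Lemma \ref{L:cob}, applied to $L_t$ and $L'$, gives $\bE W=t$. For $h\ge1$ we have $e^{-U/h}-e^{-L_t/h}=e^{W/h}-1$. Taking expectations,
$$\big(e^{(s(h)+t)/h}-1\big)\,\bE e^{-L_t/h}=\bE(e^{W/h}-1)\le Ct/h .$$
Thus $\bP(L_t\le h)\le Ct/s(h)\le Cth/V(h)$. Take $h=h_k+x$ and use $V(h)\ge V(h_k)\asymp2^{-k}h_k$.
\end{proof}

\begin{lem}\label{L:window}
Let $t>0$ and $x\ge0$. Outside an event of probability at most $C2^kt(1+x/h_k)$, there is an $n\ge N_k$ such that
$$S_m+tm\le-x\qquad\text{for }n-N_k\le m\le n .$$
\end{lem}

\begin{proof}
We may assume $t\le2^{-k}$. Let $Y_m=S_m+tm$ and $\Gamma=\max_{0\le m\le N_k}Y_m$. By Lemma \ref{L:walk} (i), $\bE\Gamma\le h_k+2^{1-k}N_k\le5h_k$.

Wait until $Y$ is at or below the level $y=-x-10h_k$, and then observe the next $N_k$ steps. Call this a trial. It succeeds if $Y$ does not rise more than $10h_k$ above its starting value, and then it provides the required $n$. After a failure, wait again until $Y\le y$, and repeat. By the strong Markov property and Markov's inequality, the $i$-th trial takes place with probability at most $2^{1-i}$. So it remains to bound the probability of an infinite wait.

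The first wait is infinite with probability at most $\bP(L_t\le x+10h_k)$, which has the required size by Lemma \ref{L:walk} (iii). At the end of a trial, $Y-y$ is at most a copy of $\Gamma$ that is independent of the later steps. Hence, given that the $i$-th trial takes place, the next wait is infinite with probability at most $C2^kt(1+\bE\Gamma/h_k)\le 6C2^kt$. Sum over $i$.
\end{proof}

\section{Uniqueness sets}\label{S:unique}

The goal of this section is the following theorem. By Lemmas \ref{L:reduce} and \ref{L:series}, it implies Theorem \ref{T:main} (i).

\begin{thm}\label{T:unique}
If $\sum_k2^kt_{N_k}=\infty$, then $\bP(c_Z=\infty)>0$.
\end{thm}

\subsection{Resampling the weights}

In this subsection $Z$ is finite, $c=c_Z$ and $B=B(Z)$. We regard $c$ as a bounded function of $\eta=(\eta_m)$, and we let $\eta'$ be an independent copy of $\eta$. Put
$$\cG_k=\sigma(\eta_m:m>N_k),\qquad\Psi_k'=\sup_{n\ge N_k}\frac{S_n-S_{N_k}}n .$$
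The variable $\Psi_k'$ is $\cG_k$-measurable and has the same law as $\Psi_k$.

\begin{lem}\label{L:resample}
Let $g=\max(c-h_k,0)$. Then
\begin{enumerate}
\item[(i)] $\bE\big(g-\bE[g\,|\,\cG_k]\big)^2\le Ch_kB$;
\item[(ii)] $\bE(g\Psi_k)\le C2^{-k}B$ and $\bE(g\Psi'_k)\le C2^{-k}B$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix all coordinates except $\eta_m$. Write $c_m(x)$ and $g_m(x)$ for the values of $c$ and $g$ when $\eta_m=x\le b$, and put $\bar c_m=\int c_m\,d\nu$. By (\ref{E:lip}), $c_m$ and $g_m$ are nondecreasing and $1$-Lipschitz. We claim that
\begin{equation}\label{E:one}
\int_{y<x}\big(g_m(x)-g_m(y)\big)(x-y)\,d\nu(y)\le C2^{-k}\min\big(c_m(x),\bar c_m\big).
\end{equation}
The left side vanishes unless $c_m(x)>h_k$. In that case, with $d=b-y$, the integrand is at most
$$\min\big(c_m(x)d,\,d^2\big)\le\frac{c_m(x)}{h_k}\min(h_kd,\,d^2).$$
So the integral is at most $Cc_m(x)V(h_k)/h_k\le C2^{-k}c_m(x)$. Also $c_m(y)\ge c_m(x)-(b-y)$ for all $y\le b$. Hence $\bar c_m\ge c_m(x)-b\ge c_m(x)/2$, because $h_k\ge2b$. This proves (\ref{E:one}).

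(i) The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent variables by the sum of its expected variances in the single variables. Applied conditionally on $\cG_k$, it bounds the left side of (i) by
$$\sum_{m\le N_k}\bE\iint_{y<x}\big(g_m(x)-g_m(y)\big)^2d\nu(y)\,d\nu(x).$$
By (\ref{E:one}) and Theorem \ref{T:Jensen}, this is at most $CN_k2^{-k}B\le Ch_kB$.

(ii) Each of $\Psi_k,\Psi_k'$ is a supremum of countably many finite linear forms $\sum_m\psi_m\eta_m$ with $\psi_m\ge0$ and $\sum_m\psi_m\le1$. The zero form is among them. By monotone convergence it suffices to treat a maximum $\Psi\ge0$ of finitely many of these forms, which depend on $\eta_1,\dots,\eta_n$, say. Let $\psi(\eta)$ be the coefficient vector of the first form that attains the maximum at $\eta$.

Let $J\subset\{1,\dots,n\}$ contain each index with probability $u$, independently of everything else. Let $\eta^J$ be obtained from $\eta$ by substituting $\eta_m'$ for $\eta_m$ when $m\in J$. The function $\varphi(u)=\bE[g(\eta)\Psi(\eta^J)]$ is a polynomial in $u$. It satisfies
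$$\varphi(0)=\bE(g\Psi),\qquad\varphi(1)=\bE g\;\bE\Psi\le2^{1-k}B,$$
$$-\varphi'(u)=\sum_{m\le n}\bE\Big[g(\eta)\big(\Psi(\eta^{J\setminus\{m\}})-\Psi(\eta^{J\cup\{m\}})\big)\Big].$$

In the $m$-th term, condition on $J\setminus\{m\}$ and on all $\eta_i,\eta_i'$ with $i\ne m$. Let $\widetilde\Psi(x)$ and $\widetilde\psi(x)$ be the values of $\Psi(\eta^J)$ and $\psi_m(\eta^J)$ when the $m$-th coordinate of $\eta^J$ is $x$. Evaluating at $y$ the form that is maximal at $x$, we get $\widetilde\Psi(x)-\widetilde\Psi(y)\le\widetilde\psi(x)(x-y)$. By symmetry in $\eta_m,\eta_m'$ and by (\ref{E:one}), the conditional value of the $m$-th term is
\begin{multline*}
\iint_{y<x}\big(g_m(x)-g_m(y)\big)\big(\widetilde\Psi(x)-\widetilde\Psi(y)\big)\,d\nu(y)\,d\nu(x)\\
\le C2^{-k}\int\widetilde\psi(x)\big((1-u)c_m(x)+u\bar c_m\big)\,d\nu(x).
\end{multline*}
The last integral is the conditional expectation of $\psi_m(\eta^J)c(\eta)$, its two parts corresponding to $m\notin J$ and $m\in J$. Since $\sum_m\psi_m\le1$, summation gives $-\varphi'(u)\le C2^{-k}\bE c=C2^{-k}B$. Integrate over $0\le u\le 1$.
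\end{proof}

\begin{lem}\label{L:var}
If $Z$ has $N_k$ points, then $\Var c\le Ch_kB$.
\end{lem}

\begin{proof}
We have $S_n\le n\Psi_k+N_k\Psi_k$ for all $n$. So (\ref{E:lip})--(\ref{E:hardy}) give $c\le B+2N_k\Psi_k$. With $g$ as in Lemma \ref{L:resample}, we also have $c\le h_k+g$ and $\bE g\le B$. Hence
$$\bE c^2\le h_kB+\bE(gc)\le h_kB+B^2+2N_k\bE(g\Psi_k)\le B^2+Ch_kB.\qedhere$$
\end{proof}

\begin{lem}\label{L:cond}
If $Z$ has $N$ points, then $\bE[c\,|\,\cG_k]\le2B+2N(\Psi_k'+32\cdot2^{-k})$ for every $k$.
\end{lem}

\begin{proof}
Let $\widetilde S$ be the walk with steps $\eta_1,\dots,\eta_{N_k},\eta'_{N_k+1},\eta'_{N_k+2},\dots$. It is independent of $\cG_k$. Let $\Omega'$ be the event that $\widetilde S_n-S_{N_k}\ge-32\cdot2^{-k}n$ for all $n\ge N_k$. This event depends only on $\eta'$, and $\bP(\Omega')\ge1/2$ by Lemma \ref{L:walk} (ii).

Put $\lambda=\Psi_k'+32\cdot2^{-k}$, which is $\cG_k$-measurable. On $\Omega'$ we have $S_n\le\widetilde S_n+\lambda n$ for all $n\ge0$. By (\ref{E:lip}) and (\ref{E:tilt}),
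$$1_{\Omega'}\,c_Z(S)\le c_{e^{-\lambda}Z}(\widetilde S).$$
Condition on $\cG_k$. The left side becomes $\bP(\Omega')\,\bE[c\,|\,\cG_k]$. By Theorem \ref{T:Jensen} the right side becomes $B(e^{-\lambda}Z)=B+N\lambda$.
\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Let $Z_k=\{z_1,\dots,z_{N_k}\}$ and $B_k=B(Z_k)$. Put
$$U_k=\frac{c_{Z_k}}{h_k},\qquad\beta_k=\bE U_k=\frac{B_k}{h_k}.$$
Since $B_k\ge N_kt_{N_k}$, we have $\beta_k\ge2^kt_{N_k}$, and so $\sum\beta_k=\infty$.

Let $k\le l$, $j=\lfloor(k+l)/2\rfloor$ and $g=\max(c_{Z_l}-h_j,0)$. Since $c_{Z_l}\le h_j+g$,
$$\bE(c_{Z_k}c_{Z_l})\le h_jB_k+\bE\Big[(c_{Z_k}-B_k)\big(g-\bE[g\,|\,\cG_j]\big)\Big]+\bE\Big[g\,\bE[c_{Z_k}\,|\,\cG_j]\Big].$$
By Cauchy--Schwarz and Lemmas \ref{L:var} and \ref{L:resample} (i), the second term is at most $C(h_kB_kh_jB_l)^{1/2}$. By Lemmas \ref{L:cond} and \ref{L:resample} (ii), the third is at most $2B_kB_l+CN_k2^{-j}B_l$. Divide by $h_kh_l$ and use (\ref{E:scales}):
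\begin{align*}
\bE(U_kU_l)&\le2\beta_k\beta_l+\frac{h_j}{h_l}\beta_k+C\Big(\frac{h_j}{h_l}\beta_k\beta_l\Big)^{1/2}+C2^{k-j}\beta_l\\
&\le2\beta_k\beta_l+C2^{-(l-k)/4}(\beta_k+\beta_l).
\end{align*}

Thus $\Sigma_n=\sum_{k\le n}U_k$ satisfies $\bE\Sigma_n^2\le2(\bE\Sigma_n)^2+C\,\bE\Sigma_n$, and $\bE\Sigma_n\to\infty$. The Paley--Zygmund inequality gives $\bP(\Sigma_n\ge\frac12\bE\Sigma_n)\ge1/12$ for large $n$. Therefore $\sum_kU_k=\infty$ with probability at least $1/12$. On the other hand, $\sum_kU_k\le c_Z\sum_kh_k^{-1}$, and $\sum_kh_k^{-1}<\infty$ by (\ref{E:scales}). So $\bP(c_Z=\infty)\ge1/12$.
\end{proof}

\begin{rmk}\label{R:growth}
Let $\eta_1$ have finite variance and $t_j\sim1/(\sqrt j\ln j)$. Then $Z$ is almost surely a uniqueness set. Its Jensen function $\sum_j\max(t_j-t,0)$ is $O(t^{-1}|\ln t|^{-2})$ as $t\to0$. However, Lemma \ref{L:walk} (iii) with $k=k_0$ and Borel--Cantelli along $t=2^{-i}$ show that, almost surely, $L_t\ge t^{-1}|\ln t|^{-3/2}$ for small $t$. The norm of evaluation at $e^{-t}$ is at least $e^{L_t}$. So this uniqueness cannot be detected by inserting the pointwise growth bound of $H^2_\mu$ into Jensen's formula.
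\end{rmk}

\section{Zero sets}\label{S:zero}

This section gives a sufficient condition that applies to an individual sequence, and deduces Theorem \ref{T:main} (ii) from it. For a power series $q=\sum a_nz^n$ write $|q|_t=\sum|a_n|e^{-tn}$. For $k>k_0$ put
$$Q_k=\prod_{N_{k-1}<j\le N_k}\Big(1-\frac z{z_j}\Big),\qquad\delta_k=t_{N_{k-1}}+4^{-k},\qquad D_k=\ln\big(|Q_k|_0\,|1/Q_k|_{3\delta_k}\big).$$
The sequence $\delta_k$ is decreasing, and $0\le D_k<\infty$.

\begin{thm}\label{T:zero}
If $\sum_k2^k\delta_k(1+D_k/h_k)<\infty$, then $Z$ is almost surely a zero set.
\end{thm}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{T:zero}]
Fix $l\ge k_0$.

\emph{Step 1. The choice of exponents.} Put $n_l=0$. For $k>l$, let $n_k$ be the least $n\ge n_{k-1}+N_k$ such that
$$S_m-S_{n_{k-1}}+3\delta_k(m-n_{k-1})\le-D_k-k\qquad\text{for }n-N_k\le m\le n.$$
These are stopping times. By the strong Markov property, Lemma \ref{L:window} and $k\le Ch_k$, they are all finite outside an event of probability at most
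$$\varepsilon_l=C\sum_{k>l}2^k\delta_k(1+D_k/h_k).$$
Assume that they are finite, and put $m_k=n_k-N_k$. The defining inequality fails at $m=n_{k-1}$, so $m_k>n_{k-1}$.

Let $F$ be the continuous function with $F(0)=0$ that has slope $3\delta_k$ on $[n_{k-1},n_k]$. Adding the defining inequalities, we get
\begin{equation}\label{E:low}
S_m+F(m)\le-k-(D_{l+1}+\cdots+D_k)\qquad(m_k\le m\le n_k).
\end{equation}

\emph{Step 2. The polynomials.} Put $q_l=f_l=1$. For $k>l$, let $q_k$ be the sum of the terms of degree less than $m_k$ in the Taylor series of $q_{k-1}/Q_k$, and let
$$f_k=q_k\,Q_{l+1}\cdots Q_k .$$
Then $f_k(0)=1$, $\deg f_k<m_k+N_k=n_k$, and $f_k$ vanishes on $\{z_j\}_{N_l<j\le N_k}$. The difference
$$f_k-f_{k-1}=(q_k-q_{k-1}/Q_k)\,Q_{l+1}\cdots Q_k$$
vanishes to order at least $m_k$ at the origin, while $\deg f_{k-1}<m_k$. So $f_k-f_{k-1}$ is the part of $f_k$ with exponents in $[m_k,n_k)$.

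\emph{Step 3. The norm.} For $f=\sum a_nz^n$ write $[f]=\sum|a_n|e^{-F(n)}$. Since $F$ increases, $[fq]\le[f]\,|q|_0$. Since $F(n)-F(i)\ge3\delta_k(n-i)$ for $i\le n\le n_k$, we also have $[q_k]\le[q_{k-1}]\,|1/Q_k|_{3\delta_k}$. Therefore $\ln[f_k]\le D_{l+1}+\cdots+D_k$. By Step 2 and (\ref{E:low}),
$$\|f_k-f_{k-1}\|\le[f_k]\max_{m_k\le m\le n_k}e^{S_m+F(m)}\le e^{-k}.$$
So $f_k$ converges in $H^2_\mu$ to a function $f$ that vanishes on $Z^{(N_l)}$, with $f(0)=1$ and $\|f-1\|\le e^{-l}$. We have shown that $\bP(c_{Z^{(N_l)}}>e^{-l})\le\varepsilon_l$. Since $\varepsilon_l\to0$, Lemma \ref{L:reduce} (ii) completes the proof.
\end{proof}

\subsection{Well-distributed arguments}

For a finite family $\zeta=\{\zeta_j\}$ in $\bD$, let
$$\Delta(\zeta)=\max_{|z|=1}\Big|\sum_j\log(1-\zeta_jz)\Big| .$$

\begin{lem}\label{L:angles}
Let $N\ge2$, and let $j$ run through at most $N$ consecutive integers. Let $\zeta_j=\rho_je^{i\theta_j}$, where $\{\rho_j\}$ is monotone and $0\le\rho_j\le\exp(-N^{-2})$.
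\begin{enumerate}
\item[(i)] If the $\theta_j$ are independent and uniform, then $\bE\Delta(\zeta)\le C\sqrt N$.
\item[(ii)] If $\theta_j=2\pi j\gamma$ with $\gamma=\pm\sqrt2$, then $\Delta(\zeta)\le C(\ln N)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $-\sum_j\log(1-\zeta_jz)=\sum_{m\ge0}\phi_m(z)$, where
$$\phi_m(z)=\sum_j\ \sum_{2^m\le n<2^{m+1}}\frac{(\zeta_jz)^n}n .$$
The blocks with $2^m>N^3$ contribute at most $N^{-2}\sum_{n\ge1}e^{-n/N^2}\le1$. There remain $O(\ln N)$ blocks.

(i) For fixed $|z|=1$, $\phi_m(z)$ is a sum of at most $N$ independent centered variables. Each has modulus at most $1$ and variance at most $2^{-m}$. Hence $\bE|\phi_m(z)|^4\le3N^24^{-m}+N2^{-m}$. The polynomial $\phi_m^2$ has fewer than $2^{m+1}$ terms, so Cauchy--Schwarz and Parseval give $\|\phi_m\|_\infty^4\le2^{m+1}\|\phi_m\|_4^4$ on the circle. Thus
$$\bE\|\phi_m\|_\infty\le C(N^{1/2}2^{-m/4}+N^{1/4}).$$
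Sum over the remaining blocks.

(ii) Let $d_n$ be the distance from $n\sqrt2$ to the integers, so that $d_n\ge1/(4n)$. Summation by parts gives $|\sum_j\zeta_j^n|\le C/d_n$. The points $n\sqrt2$, $0\le n<2^{m+1}$, are $2^{-m-3}$-separated modulo $1$. Hence $\sum_{0<n<2^{m+1}}1/d_n\le C(m+1)2^m$, and $\|\phi_m\|_\infty\le C(m+1)$. Sum again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (ii)]
By Lemma \ref{L:series}, $\sum_k2^k\delta_k<\infty$. For $N_{k-1}<j\le N_k$ put $\zeta_j=e^{-\delta_k}z_j$ and $\zeta_j'=e^{-2\delta_k}/z_j$. Both families have monotone moduli, bounded by $e^{-\delta_k}\le\exp(-N_k^{-2})$. We have
$$\ln|Q_k|\le2N_k\delta_k+\Delta(\zeta)\ \text{ on }|z|=e^{\delta_k},\qquad\ln|1/Q_k|\le\Delta(\zeta')\ \text{ on }|z|=e^{-2\delta_k}.$$
Cauchy's estimates on these circles, together with $\sum_{n\ge0}e^{-\delta_kn}\le1+4^k$, give
$$D_k\le\Delta(\zeta)+\Delta(\zeta')+2N_k\delta_k+2\ln(1+4^k).$$
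The last two terms are $O(h_k)$, by (\ref{E:scales}) and because $2^k\delta_k$ is bounded. Now apply Lemma \ref{L:angles} and $\sqrt{N_k}\le Ch_k$.

For $\theta_j=2\pi j\sqrt2$ we get $D_k=O(h_k)$, so the series in Theorem \ref{T:zero} converges. For independent uniform arguments, the mean of $D_k$ over the arguments is $O(h_k)$. So that series converges for almost every choice of arguments.
\end{proof}

\section{Zeros on a radius}\label{S:ray}

By Theorem \ref{T:Jensen}, Blaschke's condition is sufficient for all arguments. In this short section we show that, for finite variance, this is optimal up to a logarithmic factor.

\begin{thm}\label{T:ray}
Let $\sigma^2=\bE\eta_1^2<\infty$ and $\varepsilon>0$. Almost surely, the zeros $r_j\in(0,1)$ of every nonzero $f\in H^2_\mu$ satisfy
$$\sum_j(1-r_j)\Big(\ln\frac e{1-r_j}\Big)^{-2-\varepsilon}<\infty .$$
\end{thm}

\begin{proof}
The function $\Phi(t)=\frac12\ln\sum_ne^{-2S_n-2tn}$ is positive and decreasing, and $\ln|f(e^{-\zeta})|\le\ln\|f\|+\Phi(\operatorname{Re}\zeta)$. We have $\Phi(t)\le L_{t/2}+1/(2t)$. Kingman's inequality \cite{King} states that $\bE L_t\le\sigma^2/(2t)$. So $\bE\Phi(t)\le C/t$. For $0<\delta\le1/2$ put
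$$I(\delta)=\int_{-\infty}^\infty\Phi(\delta|y|^{1-\delta})\frac{dy}{\pi(1+y^2)} .$$
Then $\bE I(\delta)\le C\delta^{-2}$, and hence $\int_0^{1/2}I(\delta)\delta^{1+\varepsilon}d\delta<\infty$ almost surely. Fix such a sample, a nonzero $f$, and a number $a\ge1$ with $f(e^{-a})\ne0$.

For $\kappa>0$, the function $\xi\mapsto f(\exp(-\kappa-a\xi^{1-\delta}))$ is bounded and analytic in the right half-plane. On the boundary $\xi=iy$ we have $\operatorname{Re}\xi^{1-\delta}\ge\delta|y|^{1-\delta}$. Apply Jensen's inequality at $\xi=1$, where a zero $x\in(0,1)$ contributes $\ln\frac{1+x}{1-x}\ge x$. Letting $\kappa\to0$ and using $1/(1-\delta)\le1+2\delta$, we obtain
$$\sum_{t_j<1}(t_j/a)^{1+2\delta}\le\ln\frac{\|f\|}{|f(e^{-a})|}+I(\delta),\qquad t_j=\ln\frac1{r_j}.$$
Multiply by $\delta^{1+\varepsilon}$ and integrate over $(0,1/2)$. The theorem follows, since $\int_0^{1/2}x^{2\delta}\delta^{1+\varepsilon}d\delta$ has the order $|\ln x|^{-2-\varepsilon}$ as $x\to0$.
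\end{proof}

\begin{eg}
Let $\eta_1$ have finite variance and let $r_j=1-(j+1)^{-\gamma}$.
\begin{itemize}
\item If $\gamma>1$, every choice of arguments gives an almost sure zero set.
\item If $1/2<\gamma<1$, almost every choice does, but $\{r_j\}$ itself is almost surely a uniqueness set.
\item If $0<\gamma\le1/2$, every choice gives an almost sure uniqueness set.
\end{itemize}
\end{eg}

\begin{ques}
For finite variance, is $\sum_j(1-r_j)/\ln(j+1)<\infty$ the exact condition under which every choice of arguments gives an almost sure zero set?
\end{ques}

\end{document}
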